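\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\TVas}[1]{\mathrm{TV}^{#1}_{\mathrm{as}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Leb}{\mathcal{L}^n}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\res}{\llcorner}
\newcommand{\dd}{\,d}

\title{Limiting aspects of multiscale $\TV^\phi$ models\\ without linearisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

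\begin{document}
\maketitle

\begin{abstract}
Hinterm\"uller, Valkonen and Wu showed that the non-convex total variation $\int\phi(|\nabla u|)\dd x$ with $\phi(t)=t^q$, $q\in(0,1)$, relaxes to zero on $\BV(\Omega)$. They restored well-posedness by adding a multiscale functional $\eta$, built from a semigroup of mollifiers, and by linearising $\phi$ at infinity. We show that the linearisation is unnecessary. For every locally bounded lower semicontinuous $\phi\ge0$, in particular for $t^q$ itself, their model is lower semicontinuous and has minimisers in $\BV(\Omega)$. For mollifiers without the semigroup property we give a necessary and sufficient condition for existence in $\BV(\Omega)$. We also compute the lower semicontinuous envelope of the model from smooth functions, for every locally bounded Borel energy and with no growth condition. If the terms of $\eta$ have total weight $W<\infty$, then $\phi$ is replaced by $(\phi+W\sqrt{1+t^2})^{**}-W\sqrt{1+t^2}$. If $W=\infty$, it is replaced by its lower semicontinuous envelope. The earlier degeneracy is the case $W=0$.
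\end{abstract}

\section{Introduction}

The gradient statistics of natural images suggest regularisers of the form
\begin{equation}\label{eq:c1}
  \int_\Omega\phi(|\nabla u(x)|)\dd x,\quad(u\in C^1(\Omega)),
\end{equation}
with a concave energy such as $\phi(t)=t^q$, $q\in(0,1)$; see \cite{HM,HW}. Here $\Omega\subset\R^n$ is the image domain. Hinterm\"uller, Valkonen and Wu \cite[Theorems 4.1 and 4.2]{HVW} showed that for such energies the weak* lower semicontinuous envelope of \eqref{eq:c1} on $\BV(\Omega)$ is $\phi^\infty\TV$, where $\phi^\infty$ is the slope of $\phi$ at infinity. For $t^q$ it is zero. Their remedy is to use the sum of
\begin{equation}\label{eq:tvas}
  \TVas\phi(u):=\int_\Omega\phi(|\nabla u|)\dd x+\phi^\infty|D^su|(\Omega)
\end{equation}
and the multiscale functional $\eta=\sum_{\ell\ge1}w_\ell\eta_\ell$, whose terms are
\begin{equation}\label{eq:eta}
  \eta_\ell(u):=|D^su|(\Omega)+\int_{\R^n}\Bigl(\sqrt{1+|\nabla u|^2}-\sqrt{1+|\rho_\ell*Du|^2}\Bigr)\dd x .
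\end{equation}
In \cite{HVW} the weights $w_\ell$ are constant, and the $\rho_\ell$ are the members with parameter $2^{-\ell}$ of a convolution semigroup of mollifiers. The main positive result there \cite[Theorem 6.2 and Corollary 6.2]{HVW} gives lower semicontinuity, area-strict compactness and existence of minimisers, provided that
\begin{equation}\label{eq:was}
  \phi\text{ is continuous},\quad \lim_{t\to\infty}\phi(t)/t\text{ exists},\quad\text{and}\quad ct-C\le\phi(t)\le C(1+t)
\end{equation}
for some $c,C>0$. This excludes $t^q$, which is therefore linearised for large $t$, both to obtain coercivity and to penalise jumps. We know of no later result that removes \eqref{eq:was}. Recent work on the $t^q$ model still gives the degeneracy as a reason to stay in the discrete setting \cite{MRV}.

Two examples on $\Omega=(0,1)$ indicate what is true. We put $W:=\sum_\ell w_\ell$ and $b(t):=1+t-\sqrt{1+t^2}$. Let first $u^k$ be the staircase with $k$ equal steps that approximates $u(x)=x$. For $\phi(t)=t^q$ we have $\TVas\phi(u^k)=0$, whereas
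\[
  \eta_\ell(u^k)\to\eta_\ell(u)+b(1),\quad(k\to\infty).
\]
Every term of $\eta$ charges the same amount for the staircase, whatever its kernel. This suggests that the envelope of $\TVas\phi+\eta$ is governed by the single number $W$. In Section \ref{sec:relax} we prove this and find the envelope for every locally bounded Borel energy. The formula contains the degeneracy theorems of \cite{HVW} at $W=0$, and their semicontinuity theorem, freed from \eqref{eq:was}, at $W=\infty$.

Let next $u$ consist of a single jump of height $H$. Then
\begin{equation}\label{eq:jump}
  \eta(u)=\sum_\ell w_\ell\int_\R b(H\rho_\ell(x))\dd x .
\end{equation}
This is increasing and concave in $H$, with slope $W$ at zero. So $\eta$ already penalises jumps. As $H\to\infty$, the $\ell$th integral tends to the measure of $\{\rho_\ell>0\}$. In Section \ref{sec:exist} we show that, when $\phi^\infty=0$, this measure decides whether minimisers exist in $\BV(\Omega)$. For a semigroup it is always infinite, and hence the model of \cite{HVW} is well posed for $t^q$ itself.

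The case $W=0$ of our formula belongs to classical relaxation theory \cite{GS,ET}. For recent results on local functionals with discontinuous integrands, see \cite{BH,BT}. Functionals of the type $\eta$, and their use to force convergence of total variations, are due to Valkonen \cite{V1,V2}. The transform of $\phi$ that appears is a proximal hull of Bregman type, as studied in convex analysis \cite{WB}. Partial convexification by quadratic long-range terms occurs in lattice models \cite{BCST}. The main difficulty here is the upper bound for $W=\infty$. A recovery sequence has to oscillate, with slopes over which we have no control, and $\eta$ sees these oscillations at infinitely many scales.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:discuss} we draw consequences for finitely many scales and for discretisations, and we conclude in Section \ref{sec:concl}. The construction of the oscillations is in the Appendix.

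\section{Notation and preliminaries}\label{sec:prelim}

Throughout, $\Omega\subset\R^n$, $n\ge1$, is bounded and open with Lipschitz boundary. We write $|U|$ for the Lebesgue measure of a set $U$, and $\Omega^r:=\Omega+B(0,r)$. The points within distance $r\le1$ of $\partial\Omega$ form a set of measure at most $Cr$. Measures on $\Omega$ are extended by zero to $\R^n$. For an $\R^n$-valued measure $\mu=\mu^a\Leb+\mu^s$, we denote the total variation norm by $\|\mu\|$, so that $\TV(u)=\|Du\|$. We identify $f\in L^1$ with $f\Leb$. A \emph{kernel} is a function $\rho\ge0$ with $\int_{\R^n}\rho\dd x=1$, and $\sigma_\delta$ is a standard mollifier supported in $B(0,\delta)$. Semicontinuity is meant sequentially. Our reference for $\BV$ is \cite{AFP}.

An energy $\phi:[0,\infty)\to[0,\infty)$ is extended evenly to $\R$ and radially to $\R^n$. We write $\phi^{**}$ for its convex envelope on $\R$. With the convention $0\cdot\infty=0$, we set
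\[
  \phi^\infty:=\liminf_{t\to\infty}\phi(t)/t\in[0,\infty],\qquad
  \phi(\mu):=\phi(|\mu^a|)\Leb+\phi^\infty|\mu^s| .
\]
Thus $\TVas\phi(u)=\phi(Du)(\Omega)$ makes sense for all $u\in\BV_\loc(\Omega)$. We use three standard facts, in which $\psi$ is an energy that is convex on $\R$, and $\rho$ is a kernel.
\begin{itemize}
\item[(F1)] For open $U$, the map $\mu\mapsto\psi(\mu)(U)$ is lower semicontinuous under weak* convergence in $U$; see \cite{GS} and \cite[Theorem 2.34]{AFP}.
\item[(F2)] Jensen's inequality $\psi(|\rho*\mu|)\le\rho*\psi(\mu)$ holds. This follows by writing $\psi$ as a supremum of affine functions.
\item[(F3)] If $\mu^i\to\mu$ weakly* on $\R^n$, with supports in a fixed compact set, then $\rho*\mu^i\to\rho*\mu$ in $L^1(\R^n)$. This is clear for $\rho\in C_c(\R^n)$, and extends by density.
\end{itemize}

We define
\[
  a(t):=\sqrt{1+t^2}-1,\qquad A(\mu):=a(\mu)(\R^n),\qquad e_\rho(\mu):=A(\mu)-A(\rho*\mu).
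\]
The functional $A$ is $1$-Lipschitz for the total variation norm, and $e_\rho\ge0$ by (F2). The function $b(t)=t-a(t)$ increases from $0$ to $1$ on $[0,\infty)$, and
\begin{equation}\label{eq:ab}
  |\mu|=a(\mu)+b(|\mu^a|)\Leb .
\end{equation}
Formula \eqref{eq:eta}, which is the expression for $\eta_\ell(DU)$ displayed after \cite[Corollary 6.2]{HVW}, reads $\eta_\ell(u)=e_{\rho_\ell}(Du)$. We need two upper bounds for $e_\rho$.

\begin{lemma}\label{lem:cut}
Let $\mu$ be a finite measure and $\theta:\R^n\to[0,1]$ a Borel function. Then
\[
  e_\rho(\theta\mu)\le\int\theta\dd a(\mu)-A(\rho*(\theta\mu))\le e_\rho(\mu)+\int(1-\theta)\,b(|\mu^a|)\dd x .
\]
\end{lemma}

\begin{proof}
The first inequality follows from $a(\theta t)\le\theta a(t)$. For the second, we insert \eqref{eq:ab} into $A(\rho*(\theta\mu))\ge A(\rho*\mu)-\int(1-\theta)\dd|\mu|$.
\end{proof}

\begin{lemma}\label{lem:calib}
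Let $f\in L^1(\R^n;\R^n)$ and $r>0$. Suppose that $Z$ is a Borel set of finite measure such that $f(x)=f(y)$ whenever $x,y\notin Z$ and $|x-y|<r$. Then
\[
  e_\rho(f)\le2\int_Z(1+|f|)\dd x+2\|f\|_{L^1}\int\min\{1,|y|/r\}\rho(y)\dd y .
\]
\end{lemma}

\begin{proof}
The field $f/\sqrt{1+|f|^2}$ is $(2/r)$-Lipschitz on $\R^n\setminus Z$. By Kirszbraun's theorem and projection onto the unit ball, it extends to a $(2/r)$-Lipschitz field $\xi$ on $\R^n$ with $|\xi|\le1$. The convex conjugate $a^*(\xi)=1-\sqrt{1-|\xi|^2}$ lies in $[0,1]$. Outside $Z$ we have $a(f)=\xi\cdot f-a^*(\xi)$, so $a^*(\xi)$ is integrable. Fenchel's inequality $a(\rho*f)\ge\xi\cdot(\rho*f)-a^*(\xi)$ gives
\[
  e_\rho(f)\le\int_Z\bigl(a(f)-\xi\cdot f+a^*(\xi)\bigr)\dd x+\iint\bigl(\xi(x)-\xi(x+y)\bigr)\cdot f(x)\rho(y)\dd y\dd x .
\]
The claim follows.
\end{proof}

\section{Limiting aspects of the multiscale $\TV^\phi$ model}\label{sec:relax}

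We first specify the energies and the multiscale functionals that we allow.

\begin{definition}
We denote by $\WW$ the class of locally bounded Borel functions $\phi:[0,\infty)\to[0,\infty)$. For $\phi\in\WW$ and $N\in[0,\infty)$ we set
\[
  \psi_N:=(\phi+Na)^{**},\qquad\phi_{[N]}:=\psi_N-Na ,
\]
and we let $\phi_{[\infty]}$ be the lower semicontinuous envelope of $\phi$.
\end{definition}

\begin{example}
The class $\WW$ contains $t^q$ for all $q>0$, the energy $\chi_{(0,\infty)}$, and $\log(1+t^2)$. Up to an additive constant, it contains every energy satisfying \eqref{eq:was}. A regularisation parameter can be absorbed into $\phi$.
\end{example}

\begin{definition}
A \emph{multiscale functional} is a sum $\eta=\sum_{\ell\ge1}w_\ell\eta_\ell$ of terms \eqref{eq:eta}, with arbitrary kernels $\rho_\ell$ and weights $w_\ell\ge0$. Its \emph{total weight} is $W:=\sum_\ell w_\ell\in[0,\infty]$. We call $\eta$ \emph{regular} if $\rho_\ell=\eps_\ell^{-n}\rho(\cdot/\eps_\ell)$ for scales $\eps_\ell\in(0,1]$ and a kernel $\rho\in\BV(\R^n)$, and if for some $s\in(0,1]$ and $C,\beta>0$ we have $\int|y|^s\rho(y)\dd y<\infty$ and
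\begin{equation}\label{eq:log}
  N(r):=\sum_{\eps_\ell\ge r}w_\ell\le C(1+|\log r|)^\beta,\quad(0<r\le1).
\end{equation}
\end{definition}

\begin{example}
Condition \eqref{eq:log} holds if the scales decrease geometrically and the weights grow at most polynomially in $\ell$. This includes the constant weights and dyadic scales of \cite{HVW}. For $\rho$ we may take any smooth compactly supported mollifier, a Gaussian, or the Poisson kernel.
\end{example}

By summing over dyadic ranges of scales, we obtain from \eqref{eq:log} that
\begin{equation}\label{eq:tail}
  \sum_{\eps_\ell\le r}w_\ell\eps_\ell^\kappa\le C_\kappa r^{\kappa/2},\quad(\kappa>0,\ 0<r\le1).
\end{equation}

Since no coercivity is assumed of $\phi$, we have to extend $\eta$ to $u\in\BV_\loc(\Omega)$. By Lemma \ref{lem:cut}, the quantity $e_{\rho_\ell}(Du\res U)+|U|$ increases with the open set $U\Subset\Omega$. We may therefore define $\eta_\ell(u):=\lim_{U\nearrow\Omega}e_{\rho_\ell}(Du\res U)\in[0,\infty]$. This agrees with \eqref{eq:eta} on $\BV(\Omega)$, and
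\begin{equation}\label{eq:loc}
  e_{\rho_\ell}(Du\res U)\le\eta_\ell(u)+|\Omega\setminus U|,\quad(U\Subset\Omega).
\end{equation}

\begin{definition}
The multiscale model $E$ and the relaxed model $F$ are
\[
  E(u):=\TVas\phi(u)+\eta(u),\qquad
  F(u):=\int_\Omega\phi_{[W]}(|\nabla u|)\dd x+\phi^\infty|D^su|(\Omega)+\eta(u),
\]
for $u\in L^1(\Omega)\cap\BV_\loc(\Omega)$. Both are $+\infty$ on the rest of $L^1(\Omega)$.
\end{definition}

We always have $F\le E$. If $W=\infty$ and $\phi$ is lower semicontinuous, then $F=E$. The main result of this section identifies $F$ as the envelope of $E$ from smooth functions.

\begin{theorem}\label{thm:relax}
Let $\phi\in\WW$, and let $\eta$ be a multiscale functional of total weight $W>0$.
\begin{itemize}
\item[(i)] $F$ is lower semicontinuous on $L^1(\Omega)$ with respect to convergence in $L^1_\loc(\Omega)$.
\end{itemize}
Suppose in addition that $W<\infty$ or that $\eta$ is regular.
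\begin{itemize}
\item[(ii)] For every $u\in L^p(\Omega)$, $1\le p<\infty$, there are $u^i\in C^\infty(\overline\Omega)$ with $u^i\to u$ in $L^p(\Omega)$ and $E(u^i)\to F(u)$.
\item[(iii)] For $u\in\BV(\Omega)$, the infimum of $\liminf_iE(u^i)$ over all $u^i\in C^1(\Omega)$ converging weakly* to $u$ in $\BV(\Omega)$ equals $F(u)$. This also holds for $W=0$.
\end{itemize}
\end{theorem}

The proof rests on three lemmas. The first one describes the energies $\phi_{[N]}$.

\begin{lemma}\label{lem:hull}
For $N\in[0,\infty]$ we have $0\le\phi_{[N]}\le\phi$ and $(\phi_{[N]})^\infty=\phi^\infty$. For $N<\infty$ we have $\psi_N(\mu)=\phi_{[N]}(\mu)+Na(\mu)$. If $N\nearrow W\in(0,\infty]$, then $\phi_{[N]}\nearrow\phi_{[W]}$.
\end{lemma}

\begin{proof}
Let $N<\infty$. Clearly $Na\le\psi_N\le\phi+Na$. If $c=0$ or $0<c<\phi^\infty$, then $\phi(t)+Na(t)\ge(c+N)|t|-C$, and $\psi_N$ inherits this bound. Hence $\psi_N(t)/t\to\phi^\infty+N$. This gives the first two assertions for finite $N$. By Carath\'eodory's theorem,
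\begin{equation}\label{eq:cara}
  \phi_{[N]}(t)=\inf\bigl\{(1-\lambda)\phi(t_1)+\lambda\phi(t_2)+N[(1-\lambda)a(t_1)+\lambda a(t_2)-a(t)]\bigr\},
\end{equation}
where the infimum runs over all convex combinations $t=(1-\lambda)t_1+\lambda t_2$ in $\R$. The square bracket is non-negative. So $N\mapsto\phi_{[N]}(t)$ is increasing and concave, and thus continuous on $(0,\infty)$.

As $\phi_{[N]}$ is continuous in $t$, we have $\phi_{[N]}\le\phi_{[\infty]}\le\phi$. It remains to let $N\to\infty$. Fix $t$ and $c<\phi_{[\infty]}(t)$, so that $\phi\ge c$ near $t$. The function $d(t'):=a(t')-a(t)-a'(t)(t'-t)$ is non-negative, and bounded away from zero outside any neighbourhood of $t$. Hence $\phi+Nd\ge c$ on $\R$ for large $N$. This exhibits an affine minorant of $\phi+Na$ with value $c+Na(t)$ at $t$, so $\phi_{[N]}(t)\ge c$.
\end{proof}

The second lemma shows that any single term of $\eta$ controls the variation in the interior of $\Omega$. It takes the place of the lower bound in \eqref{eq:was}.

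\begin{lemma}\label{lem:coer}
Let $u\in L^1(\Omega)\cap\BV_\loc(\Omega)$. For every Lipschitz $\chi:\Omega\to[0,1]$ with compact support,
\begin{equation}\label{eq:coer}
  \int\chi\dd|Du|\le2\eta_\ell(u)+2|\Omega|+C_\ell\int|u|(\chi+|\nabla\chi|)\dd x .
\end{equation}
Moreover, the truncations $u_M:=\max\{-M,\min\{u,M\}\}$, $M>0$, satisfy $\|Du_M\|\le2\eta_\ell(u)+C_\ell(1+M)$ and
\begin{equation}\label{eq:trunc}
  \eta_\ell(u_M)\le\eta_\ell(u)+\frac{\|u\|_{L^1}}M,\qquad
  \TVas{\phi_{[W]}}(u_M)\le\TVas{\phi_{[W]}}(u)+\phi(0)\frac{\|u\|_{L^1}}M .
\end{equation}
Here $C_\ell$ depends only on $\rho_\ell$ and $\Omega$.
\end{lemma}

\begin{proof}
Let $\operatorname{supp}\chi\subset U\Subset\Omega$ and $\mu:=Du\res U$. We pick a Borel field $\xi$ with $|\xi|\le1$ and $\xi\cdot(\rho_\ell*\mu)=|\rho_\ell*\mu|$, and set $\bar\xi(y):=\int\rho_\ell(x-y)\xi(x)\dd x$. Then $|\bar\xi|\le1$ and $\int\bar\xi\cdot d\mu\ge A(\rho_\ell*\mu)$. By \eqref{eq:ab}, the non-negative measure $|\mu|-\bar\xi\cdot\mu$ has mass at most $e_{\rho_\ell}(\mu)+|\Omega|$.

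Next we fix a kernel $\rho'\in C_c^\infty(\R^n)$ with $\|\rho'-\rho_\ell\|_{L^1}\le1/2$, and define $\xi'$ like $\bar\xi$, with $\rho'$ in place of $\rho_\ell$. Then $|\xi'|\le1$, $|\xi'-\bar\xi|\le1/2$, and $|\operatorname{div}\xi'|\le\|\nabla\rho'\|_{L^1}$. Therefore
\[
  \int\chi\dd|Du|\le e_{\rho_\ell}(\mu)+|\Omega|+\frac12\int\chi\dd|Du|-\int u\operatorname{div}(\chi\xi')\dd x .
\]
Letting $U\nearrow\Omega$ gives \eqref{eq:coer}.

By the chain rule \cite[Theorem 3.99]{AFP}, $Du_M=\theta Du$ with $0\le\theta\le1$ and $\theta=\chi_{\{|u|<M\}}$ almost everywhere. Lemma \ref{lem:cut} yields $\eta_\ell(u_M)\le\eta_\ell(u)+|\{|u|\ge M\}|$, and \eqref{eq:trunc} follows from Chebyshev's inequality. Finally, we apply \eqref{eq:coer} to $u_M$ with cut-off functions $\chi\nearrow1$ whose gradients are bounded in $L^1(\Omega)$. This gives the bound on $\|Du_M\|$.
\end{proof}

The third lemma produces the oscillations. We use the standard (Kuhn) triangulation of the grid $h\mathbb Z^n$. We denote by $I_h$ the corresponding piecewise affine interpolation, and by $\Omega_h$ the union of the closed simplices that meet $\overline\Omega$. The latter is a neighbourhood of $\overline\Omega$.

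\begin{lemma}\label{lem:lam}
Let $\phi\in\WW$, $N\in[0,\infty)$ and $\tau>0$, and let $t_*\ge0$ satisfy $\phi(t_*)\le\inf\phi+\tau$. Let $0<h\le\delta\le1/4$. Suppose that $g$ is continuous on $\Omega_h$ and affine on each simplex, and put $R:=1+t_*+\max|\nabla g|$. Then there is a function $v$ on $\Omega_h$ with the following properties, where $C=C(\Omega)$ and $\gamma=\gamma(n)\in(0,1/4]$.
\begin{itemize}
\item[(a)] The difference $v-g$ is Lipschitz, vanishes on the boundary of each simplex, and satisfies $|v-g|\le CRh$. Almost every point has a neighbourhood on which $v$ is affine.
\item[(b)] On each simplex $S$, with $t$ the value of $|\nabla g|$ on $S$,
\[
  \int_S(\phi+Na)(|\nabla v|)\dd x\le(1+2n\delta)(\psi_N(t)+3\tau)|S|,\qquad\int_S|\nabla v|\dd x\le C(t+t_*)|S| .
\]
\item[(c)] Let $f:=\chi_{\Omega_h}\nabla v$. For each $r\in(0,1]$ there is a Borel set $Z_r$ with $\int_{Z_r}(1+|f|)\dd x\le CRh^{-1}r^\gamma$, such that $f(x)=f(y)$ whenever $x,y\notin Z_r$ and $|x-y|<r$.
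\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app:lam}. The point is that (c) does not involve the Lipschitz constant of $v$, which may be arbitrarily large in terms of $R$ and $h$.

\begin{proof}[Proof of Theorem \ref{thm:relax}(i)]
Let $u^i\to u$ in $L^1_\loc(\Omega)$. We may assume that $F(u^i)$ converges to a finite limit. By \eqref{eq:coer}, for an index with $w_\ell>0$, the sequence is bounded in $\BV_\loc(\Omega)$. Thus $u\in\BV_\loc(\Omega)$, and along a subsequence $|Du^i|$ converges locally weakly* to a measure $\nu$. The open sets $U\Subset\Omega$ with $\nu(\partial U)=0$ exhaust $\Omega$. For such $U$ we have $Du^i\res U\to Du\res U$ weakly* on $\R^n$ \cite[Proposition 1.62]{AFP}.

Fix $K$ and let $N:=\sum_{\ell\le K}w_\ell$. By \eqref{eq:loc} and Lemma \ref{lem:hull},
\begin{equation}\label{eq:low}
  F(u^i)\ge\psi_N(Du^i)(U)-\sum_{\ell\le K}w_\ell A\bigl(\rho_\ell*(Du^i\res U)\bigr)-N|\Omega\setminus U| .
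\end{equation}
Now (F1) and (F3) give
\[
  \lim_{i\to\infty}F(u^i)\ge\phi_{[N]}(Du)(U)+\sum_{\ell\le K}w_\ell e_{\rho_\ell}(Du\res U)-N|\Omega\setminus U| .
\]
We let $U\nearrow\Omega$, and then $K\to\infty$. By Lemma \ref{lem:hull} and monotone convergence, the right hand side tends to $F(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relax}(ii) and (iii)]
The lower bounds follow from $F\le E$ and (i), or from (F1) if $W=0$. Let therefore $u\in L^p(\Omega)$ with $F(u)<\infty$, and fix $\tau>0$ and $t_*$ as in Lemma \ref{lem:lam}. It suffices to find $u^i\in C^\infty(\overline\Omega)$ that converge to $u$ in $L^p(\Omega)$, are bounded in $\BV(\Omega)$ if $u\in\BV(\Omega)$, and satisfy
\begin{equation}\label{eq:goal}
  \limsup_{i\to\infty}E(u^i)\le F(u)+3\tau|\Omega| .
\end{equation}

The construction depends on a parameter $\delta\searrow0$. If $W<\infty$ and $u\notin\BV(\Omega)$, then $W>0$, and Lemma \ref{lem:coer} gives $u_M\in\BV(\Omega)$ with $F(u_M)\le F(u)+C/M$. For $W<\infty$ we may hence assume $u\in\BV(\Omega)$, and we set $\bar u:=u$ and $N:=W$. For $W=\infty$ we set
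\[
  \kappa:=\tfrac12\min\{\gamma,s\},\quad P:=(4n+8)/\kappa,\quad N:=N(\delta^P),\quad M:=|\log\delta|^{\beta+1},\quad\bar u:=u_M .
\]
We write $X\lesssim Y$ if $X\le C|\log\delta|^CY$ for small $\delta$, where $C$ is independent of $\delta$ and of the indices $k,\ell$ below. In both cases $N\lesssim1$ and $\|D\bar u\|\lesssim1$, by \eqref{eq:log} and Lemma \ref{lem:coer}.

\emph{Step 1: A piecewise affine approximation.}
There is $V\in C_c^\infty(\R^n;\R^n)$ such that, for small $\delta$, the diffeomorphism $T(x):=x+\delta V(x)$ satisfies $B(T(x),4\delta)\subset\Omega$ for all $x\in\overline\Omega$. As usual, one glues the inward axes of the Lipschitz charts by a partition of unity and multiplies by a large constant. Then $B(T(x),2\delta)\subset\Omega$ for $x\in\Omega^\delta$. On $\Omega^\delta$ we define
\[
  \tilde g:=(1+\delta\operatorname{Lip}V)^{-1}(\sigma_\delta*\bar u)\circ T,\qquad G:=(\sigma_\delta*D\bar u)\circ T .
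\]
We have $|\nabla\tilde g|\le|G|\lesssim\delta^{-n}$ and $|\nabla^2\tilde g|\lesssim\delta^{-n-1}$. The linear maps $\bar u\mapsto\tilde g$ are uniformly bounded on $L^p(\Omega)$ and tend to the identity on $C(\overline\Omega)$. Hence $\tilde g\to u$ in $L^p(\Omega)$.

Let $h:=\delta^{n+3}$ and $g:=(1-\delta)I_h\tilde g$ on $\Omega_h\subset\Omega^\delta$. The interpolation errors satisfy $|I_h\tilde g-\tilde g|+|\nabla I_h\tilde g-\nabla\tilde g|\lesssim\delta^2$. Thus $g\to u$ in $L^p(\Omega)$, and for small $\delta$,
\begin{equation}\label{eq:g}
  |\nabla g|\le(1-\delta)|G|+\delta,\qquad\int_{\Omega_h}|\nabla g-G\det\nabla T|\dd x\lesssim\delta .
\end{equation}
We put
\[
  \theta(y):=\int_{T(\Omega_h)}\sigma_\delta(x-y)\dd x\in[0,1],\qquad m:=\int\theta\dd a(D\bar u).
\]
The function $\theta$ vanishes outside $\Omega$. It equals $1$ at the points of $\Omega$ at distance more than $C\delta$ from $\partial\Omega$.

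Since $\psi_N$ is convex, non-negative and increasing on $[0,\infty)$, \eqref{eq:g} gives $\psi_N(|\nabla g|)\le\psi_N(|G|)+\delta(\phi(1)+N)$. A change of variables, (F2), Lemma \ref{lem:hull} and \eqref{eq:trunc} then show that
\begin{equation}\label{eq:genergy}
  \int_{\Omega_h}\psi_N(|\nabla g|)\dd x\le(1+C\delta)\int\theta\dd\psi_N(D\bar u)+o(1)\le\TVas{\phi_{[W]}}(u)+Nm+o(1).
\end{equation}

\emph{Step 2: Oscillations.}
Let $v$ be given by Lemma \ref{lem:lam}, and write $Dv$ for its derivative on $\Omega$. We have $R\lesssim\delta^{-n}$, so $Rh\lesssim\delta^3$ and $v\to u$ in $L^p(\Omega)$. By (b),
\begin{equation}\label{eq:bv}
  \|Dv\|\le C(\|D\bar u\|+1+t_*) .
\end{equation}
This is $\lesssim1$, and it is bounded if $u\in\BV(\Omega)$. By (b) and \eqref{eq:genergy},
\begin{equation}\label{eq:venergy}
  \int_\Omega\phi(|\nabla v|)\dd x+NA(Dv)\le\TVas{\phi_{[W]}}(u)+Nm+3\tau|\Omega|+o(1).
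\end{equation}
Moreover, every bounded Lipschitz field $\xi$ on $\R^n$ satisfies
\begin{equation}\label{eq:weak}
  \Bigl|\int\xi\cdot d(Dv-\theta D\bar u)\Bigr|\lesssim\delta\,(\|\xi\|_\infty+\operatorname{Lip}\xi).
\end{equation}
Indeed, $\int_{\Omega_h\setminus\Omega}|\nabla v|\dd x\le CRh$ by (b). By (a) and integration by parts, $|\int_{\Omega_h}\xi\cdot\nabla(v-g)\dd x|\le CRh\operatorname{Lip}\xi$. By \eqref{eq:g}, we may further replace $\int_{\Omega_h}\xi\cdot\nabla g\dd x$ by
\[
  \int\!\!\int_{T(\Omega_h)}\sigma_\delta(x-y)\,\xi(T^{-1}(x))\dd x\cdot dD\bar u(y).
\]
Here $|T^{-1}(x)-y|\le C\delta$ wherever the integrand is non-zero, and \eqref{eq:weak} follows.

Suppose that $W<\infty$. Then \eqref{eq:bv} and \eqref{eq:weak} show that $Dv\to Du$ weakly* on $\R^n$. By (F3), $A(\rho_\ell*Dv)\to A(\rho_\ell*Du)$ for each $\ell$, and these numbers are uniformly bounded. As $m\le A(Du)$, \eqref{eq:venergy} gives \eqref{eq:goal} for the functions $v$. In Steps 3 and 4 we reach the same conclusion for $W=\infty$, along a suitable sequence of values of $\delta$.

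\emph{Step 3: The fine scales.}
We apply Lemma \ref{lem:calib} to $\chi_\Omega\nabla v$, with $r=\sqrt{\eps_\ell}$ and $Z=Z_r\cup(\Omega^r\setminus\Omega)$. Two points outside $Z$ at distance less than $r$ lie both in $\Omega$ or both outside $\Omega$, so the hypothesis holds. By (c) and the moment condition on $\rho$,
\[
  \eta_\ell(v)\le CRh^{-1}\eps_\ell^{\gamma/2}+C\eps_\ell^{1/2}+CR\,\eps_\ell^{s/2}\lesssim\delta^{-2n-3}\eps_\ell^\kappa .
\]
Hence \eqref{eq:tail} and the choice of $P$ yield
\begin{equation}\label{eq:fine}
  \sum_{\eps_\ell<\delta^P}w_\ell\eta_\ell(v)\lesssim\delta .
\end{equation}

\emph{Step 4: The coarse and intermediate scales.}
Let $\eps_k\ge\delta^{1/2}$. If $|\xi|\le1$, then $y\mapsto\int\rho_k(x-y)\xi(x)\dd x$ has Lipschitz constant at most $\|D\rho\|/\eps_k$. By duality, \eqref{eq:weak} therefore gives $\|\rho_k*(Dv-\theta D\bar u)\|_{L^1}\lesssim\delta^{1/2}$. Lemma \ref{lem:cut} gives $m-A(\rho_k*(\theta D\bar u))\le\eta_k(\bar u)+C\delta$. Errors that are $\lesssim$ a positive power of $\delta$ are smaller than $1/M$ for small $\delta$. Using \eqref{eq:trunc}, we thus obtain
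\begin{equation}\label{eq:coarse}
  m-A(\rho_k*Dv)\le\eta_k(u)+C/M,\quad(\eps_k\ge\delta^{1/2}).
\end{equation}

Let now $\eps_\ell<\delta^{1/2}$ and $\eps_k\ge\delta^{1/4}$. Then
\[
  \|\rho_k*\rho_\ell-\rho_k\|_{L^1}\le\int\min\{2,\|D\rho\||y|/\eps_k\}\rho_\ell(y)\dd y\le C\delta^{s/4},
\]
so that $A(\rho_\ell*Dv)\ge A(\rho_k*\rho_\ell*Dv)\ge A(\rho_k*Dv)-C/M$. With $\omega(r):=\inf\{\eta_k(u)\mid\eps_k\ge r\}$, we deduce from \eqref{eq:coarse} that
\begin{equation}\label{eq:middle}
  m-A(\rho_\ell*Dv)\le\omega(\delta^{1/4})+C/M,\quad(\eps_\ell<\delta^{1/2}).
\end{equation}
By \eqref{eq:log} we have $N/M\to0$. Combining \eqref{eq:venergy} with \eqref{eq:fine}--\eqref{eq:middle}, we find
\begin{align*}
  E(v)&\le\TVas{\phi_{[W]}}(u)+\sum_{\eps_\ell\ge\delta^P}w_\ell\bigl(m-A(\rho_\ell*Dv)\bigr)+3\tau|\Omega|+o(1)\\
  &\le F(u)+N(\delta^P)\,\omega(\delta^{1/4})+3\tau|\Omega|+o(1).
\end{align*}

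It remains to dispose of the second term. For $r<r'$ we have
\[
  (N(r)-N(r'))\,\omega(r)\le\sum_{\eps_\ell<r'}w_\ell\eta_\ell(u).
\]
Since $N(r)\to\infty$ and $\eta(u)<\infty$, it follows that $N(r)\omega(r)\to0$ as $r\searrow0$. Consider $r_j:=\exp(-(4P)^j)$. By \eqref{eq:log}, $N(r_j)$ grows at most exponentially in $j$. Hence $N(r_{j+1})/N(r_j)$ is bounded along a subsequence. For $\delta=r_j^4$ along this subsequence,
\[
  N(\delta^P)\,\omega(\delta^{1/4})=N(r_{j+1})\,\omega(r_j)\to0 .
\]

\emph{Step 5: Smoothing.}
Fix $\delta$. For large $j$ the function $v^j:=\sigma_{1/j}*v$ belongs to $C^\infty(\overline\Omega)$, and $v^j\to v$ uniformly on $\Omega$. The gradients are uniformly bounded. By (a), for almost every $x$ we have $\nabla v^j(x)=\nabla v(x)$ for all large $j$. As $\phi$ is locally bounded, $\TVas\phi(v^j)\to\TVas\phi(v)$. Also $\|Dv^j-Dv\|\to0$, so $\eta_\ell(v^j)\to\eta_\ell(v)$ uniformly in $\ell$. For $W<\infty$ this gives $E(v^j)\to E(v)$.

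For $W=\infty$, property (c) and the boundedness of $f$ imply $\|f(\cdot+y)-f\|_{L^1}\le C_\delta|y|^{2\kappa}$ for all $y$. Since $\chi_\Omega\in\BV(\R^n)$, the same holds for $Dv^j=\chi_\Omega(\sigma_{1/j}*f)$, uniformly in $j$. Hence
\[
  \eta_\ell(v^j)\le\|Dv^j-\rho_\ell*Dv^j\|\le C_\delta\eps_\ell^{2\kappa}.
\]
By \eqref{eq:tail} and dominated convergence, again $E(v^j)\to E(v)$. A diagonal sequence now satisfies \eqref{eq:goal}.
\end{proof}

\section{Area-strict convergence and existence of minimisers}\label{sec:exist}

We next turn to compactness. In the interior of $\Omega$ it needs no assumption on the energy or on the kernels.

\begin{theorem}\label{thm:compact}
Let $\phi\in\WW$, and let $\eta$ be a multiscale functional with $W>0$. Every sequence with $\sup_i(\|u^i\|_{L^1}+F(u^i))<\infty$ has a subsequence that converges in $L^1_\loc(\Omega)$ to some $u\in L^1(\Omega)\cap\BV_\loc(\Omega)$. If $W=\infty$, the convergence is locally area-strict, that is, $a(Du^i)(U)\to a(Du)(U)$ for every open $U\Subset\Omega$ with $|Du|(\partial U)=0$.
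\end{theorem}

\begin{proof}
The first claim follows from \eqref{eq:coer}, compactness in $\BV_\loc(\Omega)$, and Fatou's lemma. Let $W=\infty$. We pass to a subsequence and choose $U$ as in the proof of Theorem \ref{thm:relax}(i). We may also assume that $a(Du^i)$ converges locally weakly* to a measure $\nu'$. By (F1), $\nu'\ge a(Du)$. Using $\psi_N\ge Na$, (F3) and (F2) in \eqref{eq:low}, we get
\[
  \nu'(U)\le\limsup_{i\to\infty}a(Du^i)(U)\le a(Du)(U)+|\Omega\setminus U|+N^{-1}\sup_iF(u^i).
\]
Letting $N\to\infty$ and $U\nearrow\Omega$ shows that $\nu'=a(Du)$, which is the claim.
\end{proof}

By Theorems \ref{thm:relax}(i) and \ref{thm:compact}, the denoising functional $\frac12\|u-z\|_{L^2}^2+F(u)$ has a minimiser in $L^2(\Omega)\cap\BV_\loc(\Omega)$ for every $z\in L^2(\Omega)$, whenever $W>0$. Under a constraint $|u|\le M$ on the grey values, minimisers exist and lie in $\BV(\Omega)$, by Lemma \ref{lem:coer}.

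\begin{remark}
The second claim of Theorem \ref{thm:compact} fails for every finite $W$, as $u^i(x)=\sin(ix_1)/i$ shows. It also fails for $U=\Omega$. On $\Omega=(0,1)$, the functions $\chi_{(0,1/i)}$ tend to zero and have total variation one. By \eqref{eq:jump}, their energy does not depend on $i$, and it is finite if $\phi^\infty<\infty$ and $\eta$ is regular. The area-strict convergence in \cite[Theorem 6.2]{HVW} must therefore be understood locally as well.
\end{remark}

For existence in $\BV(\Omega)$ without constraints, we use the fidelities of \cite[Corollary 6.2]{HVW}.

\begin{definition}
A fidelity $J:\BV(\Omega)\to\R$ is \emph{admissible} if it is convex and weakly* lower semicontinuous, and $J(u)\ge C(\|u\|_{L^1}-1)$ for some $C>0$.
\end{definition}

\begin{theorem}\label{thm:exist}
Let $\phi\in\WW$, and let $\eta$ be a multiscale functional with $W>0$. Consider the following statements.
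\begin{itemize}
\item[(i)] $\phi^\infty>0$, or $|\{\rho_\ell>0\}|=\infty$ for some $\ell$ with $w_\ell>0$.
\item[(ii)] The sublevel sets of $\|\cdot\|_{L^1}+F$ are bounded subsets of $\BV(\Omega)$.
\item[(iii)] $J+F$ has a minimiser in $\BV(\Omega)$ for every admissible $J$.
\end{itemize}
Then (i) implies (ii), and (ii) implies (iii). If $\eta$ is regular, all three are equivalent.
\end{theorem}

We need a simple observation on the positivity sets of kernels.

\begin{lemma}\label{lem:supp}
If $\rho$ is a kernel and $\nu$ a probability measure, then $|\{\rho*\nu>0\}|\ge|\{\rho>0\}|$. If the kernels $\{\rho^{(t)}\}_{t>0}$ satisfy $\rho^{(t+t')}=\rho^{(t)}*\rho^{(t')}$, then $|\{\rho^{(t)}>0\}|=\infty$ for all $t$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $\int\min\{1,c\rho*\nu\}\dd x\ge\int\min\{1,c\rho\}\dd x$. Letting $c\to\infty$ gives the first claim.

For each $k$, the kernel $\rho:=\rho^{(t/2)}$ is the law of a sum of $k$ independent and identically distributed vectors. Suppose that its support has diameter $D<\infty$. Then the first coordinate of each summand ranges over an interval of length at most $D/k$. The first coordinate of the sum therefore has variance at most $D^2/k$. As $k$ is arbitrary, this is impossible for a density. So the support is unbounded.

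Choose unit balls $B_0,B_1,\ldots$ on which $\rho$ has positive mass, so far apart that the sets $B_0+B_j$ are disjoint. By the first claim, $\rho^{(t)}\ge(\chi_{B_0}\rho)*(\chi_{B_j}\rho)$ is positive on a subset of $B_0+B_j$ of measure at least $|B_0\cap\{\rho>0\}|>0$. Summing over $j$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Assume (i). If $\phi^\infty>0$, then $\phi_{[W]}(t)\ge ct-C$ with $c>0$, and (ii) follows. Let then $|\{\rho_\ell>0\}|=\infty$ and $w_\ell>0$. In view of \eqref{eq:loc}, it suffices to rule out measures $\mu^i$ on $\Omega$ with $m_i:=\|\mu^i\|\to\infty$ and $e_{\rho_\ell}(\mu^i)\le C$. For such measures, \eqref{eq:ab} gives
\begin{equation}\label{eq:two}
  \bigl(m_i-\|\rho_\ell*\mu^i\|_{L^1}\bigr)+\int_{\R^n}b(|\rho_\ell*\mu^i|)\dd x\le C+|\Omega| ,
\end{equation}
and both terms on the left are non-negative. Along a subsequence, $\mu^i/m_i\to\mu$ weakly* on $\R^n$ with $\|\mu\|\le1$. By (F3) we may assume that $\rho_\ell*\mu^i/m_i\to\rho_\ell*\mu$ in $L^1$ and almost everywhere. The first term of \eqref{eq:two} forces $\|\rho_\ell*\mu\|_{L^1}=1$. Hence $\|\mu\|=1$ and $|\rho_\ell*\mu|=\rho_\ell*|\mu|$. By Lemma \ref{lem:supp}, $b(|\rho_\ell*\mu^i|)\to1$ on a set of infinite measure. Fatou's lemma now contradicts \eqref{eq:two}. This proves (ii).

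That (ii) implies (iii) follows from Theorem \ref{thm:relax}(i) by the direct method.

Finally, let $\eta$ be regular, and suppose that (i) fails. Then $\phi^\infty=0$ and $|\{\rho>0\}|<\infty$. We first place a large jump close to the boundary. Let $x_0$ maximise $|x|$ on $\overline\Omega$, and put $e:=x_0/|x_0|$. The caps $K_t:=\{x\in\Omega\mid x\cdot e>|x_0|-t\}$ shrink to $x_0$ as $t\searrow0$. Let $S(t)$ be the $\mathcal H^{n-1}$ measure of the section $\{x\in\Omega\mid x\cdot e=|x_0|-t\}$. Since $0<|K_t|=\int_0^tS$, there are arbitrarily small $t$ with $|K_t|\le tS(t)$. For these $t$ and fixed $m>0$, we set $u^t:=m\chi_{K_t}/S(t)$. Then $\|u^t\|_{L^1}\le mt$ and $Du^t=me\,\nu_t$, where $\nu_t$ is a probability measure on the section. By \eqref{eq:ab} and (F3),
\[
  \eta_\ell(u^t)=\int b(m\rho_\ell*\nu_t)\dd x\to\int b(m\rho_\ell)\dd x\le\eps_\ell^n|\{\rho>0\}|,\quad(t\searrow0).
\]
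Using $b\le1$ within distance $\sqrt{\eps_\ell}$ of the section, and $b(t')\le t'$ elsewhere, we also have $\eta_\ell(u^t)\le C(1+m)\eps_\ell^{s/2}$. By \eqref{eq:tail} and dominated convergence, $\limsup_{t\searrow0}F(u^t)$ is bounded independently of $m$. Consequently, the increasing function
\[
  \Gamma(m):=\inf\{\|u\|_{L^1}+F(u)\mid u\in\BV(\Omega),\ \TV(u)\ge m\}
\]
has a finite limit $\Gamma_\infty$ as $m\to\infty$.

Choose $u^i\in\BV(\Omega)$ with $\TV(u^i)\to\infty$ and $\|u^i\|_{L^1}+F(u^i)\to\Gamma_\infty$. By the uniform boundedness principle, there is $\xi\in C_0(\Omega;\R^n)$ with $|\xi|\le1$ and $\int\xi\cdot dDu^i\to+\infty$ along a subsequence. Take integers $0=m_0<m_1<\cdots$ with $\Gamma_\infty-\Gamma(m_k)\le2^{-k}\Gamma_\infty$, and define
\[
  \Psi(m):=3(1+\Gamma_\infty)\sum_{k\ge0}2^{-k}\exp(-m/m_{k+1}),\qquad J(u):=\|u\|_{L^1}+\Psi\Bigl(\int\xi\cdot dDu\Bigr).
\]
The function $\Psi$ is finite, convex and decreasing on $\R$, and tends to zero at $+\infty$. So $J$ is admissible. For $m_k\le m<m_{k+1}$, the $k$th term of the sum shows that $\Psi(m)>\Gamma_\infty-\Gamma(m)$. Hence
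\[
  J(u)+F(u)\ge\Gamma(\TV(u))+\Psi(\TV(u))>\Gamma_\infty,\quad(u\in\BV(\Omega)),
\]
whereas $J(u^i)+F(u^i)\to\Gamma_\infty$. Thus (iii) fails.
\end{proof}

Theorem \ref{thm:relax}(i), Theorem \ref{thm:exist} and Lemma \ref{lem:supp} together remove \eqref{eq:was} from \cite[Theorem 6.2 and Corollary 6.2]{HVW}.

\begin{corollary}\label{cor:main}
Let $\eta$ have constant positive weights, with kernels taken from a convolution semigroup. Let $\phi\in\WW$ be lower semicontinuous, for instance $\phi(t)=t^q$ with $q\in(0,1)$. Then $\TVas\phi+\eta$ is weakly* lower semicontinuous, and $J+\alpha\TVas\phi+\eta$ has a minimiser in $\BV(\Omega)$ for every $\alpha\ge0$ and every admissible $J$.
\end{corollary}

\section{Discussion}\label{sec:discuss}

For $W=0$, Theorem \ref{thm:relax}(iii) gives the energy $\phi^{**}$. If $\phi(0)=0$, this vanishes when $\phi^\infty=0$, and equals $\phi^\infty|t|$ when $\phi$ is concave. These are Theorems 4.1 and 4.2 of \cite{HVW}. For general $W$, we can say exactly how much multiscale regularisation a given energy needs.

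\begin{corollary}
Let $\phi\in\WW$. If $W<\infty$, then $E$ is weakly* lower semicontinuous on $\BV(\Omega)$ if and only if $\phi(t)+W\sqrt{1+t^2}$ is convex and non-decreasing on $[0,\infty)$. If $W=\infty$ and $\eta$ is regular, this holds if and only if $\phi$ is lower semicontinuous.
\end{corollary}

\begin{proof}
In either case the condition says that $\phi=\phi_{[W]}$. It is sufficient by Theorem \ref{thm:relax}(i), or by (F1) if $W=0$. Conversely, if $E$ is lower semicontinuous, then $E=F$ on $\BV(\Omega)$ by Theorem \ref{thm:relax}(iii). For affine $u$ we have $\eta(u)<\infty$; in the regular case this follows from $\eta_\ell(u)\le\|Du-\rho_\ell*Du\|\le C\eps_\ell^s$. Testing with such $u$ gives $\phi=\phi_{[W]}$.
\end{proof}

\begin{example}
Recall that $a''(t)=(1+t^2)^{-3/2}$. For $t^q$, linearised at infinity or not, no finite $W$ suffices, because $\phi''$ is unbounded below near zero. For $\phi(t)=\alpha t/(1+\alpha t)$ the exact condition is $W\ge2\max\{\alpha^2,1/\alpha\}$. A single Gaussian term of this weight thus gives semicontinuity and existence in $\BV(\Omega)$, although $\phi$ is bounded.
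\end{example}

Theorem \ref{thm:relax}(ii) also identifies the limit of discrete models. In \cite[Proposition 6.1]{HVW} only the sum defining $\eta$ is truncated. We can discretise the image at the same time, with no relation between the two parameters.

\begin{proposition}
Let $\phi\in\WW$ be continuous, $\eta$ regular with $W>0$, and $J(u)=\frac12\|u-z\|_{L^2}^2$ with $z\in L^2(\Omega)$. Let $h_i\searrow0$ and $K_i\to\infty$. Suppose that $u^i$ minimises
\[
  G_i:=J+\TVas\phi+\sum_{\ell\le K_i}w_\ell\eta_\ell
\]
among the continuous piecewise affine functions on the triangulation of mesh size $h_i$. Then $G_i(u^i)\to\min_{L^2(\Omega)}(J+F)$, and a subsequence of $\{u^i\}$ converges in $L^2(\Omega)$ to a minimiser of $J+F$.
\end{proposition}

\begin{proof}
For $v\in C^\infty(\R^n)$ we have $I_hv\to v$ in $W^{1,\infty}(\Omega)$, and $\chi_\Omega\nabla I_hv$ is bounded in $\BV(\R^n;\R^n)$. Thus $\eta_\ell(I_hv)\le C\eps_\ell^s$, and $G_i(I_{h_i}v)\to J(v)+E(v)$ by dominated convergence. Theorem \ref{thm:relax}(ii) gives $\limsup_iG_i(u^i)\le\min(J+F)$.

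Let $F_K$ be the relaxed model for the first $K$ terms of $\eta$. Then $J+F_K\le G_i$ once $K_i\ge K$, and $F_K\nearrow F$ by Lemma \ref{lem:hull}. By Theorem \ref{thm:compact}, every subsequence has a further subsequence that converges to some $u$, in $L^1_\loc(\Omega)$ and weakly in $L^2(\Omega)$. Along it, $\liminf_iJ(u^i)\ge J(u)$. Theorem \ref{thm:relax}(i) for each large $K$ gives $\liminf_i(G_i-J)(u^i)\ge F(u)$. Hence $u$ is a minimiser, the minimum values converge, and $J(u^i)\to J(u)$. The last fact makes the convergence strong in $L^2(\Omega)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The multiscale functional of \cite{HVW} suffices on its own to make the $t^q$ model well posed in function space. It gives semicontinuity for every lower semicontinuous energy in $\WW$, it penalises jumps, and for a semigroup of mollifiers it bounds the total variation. For regular $\eta$ the resulting functional is exactly the envelope of its restriction to smooth images, and the limit of its discretisations. Linearising $\phi$ may still be desirable for the statistical reasons given in \cite{HVW}, but the analysis does not require it.

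We leave two questions open. One is whether the logarithmic bound \eqref{eq:log} in Theorem \ref{thm:relax}(ii) can be replaced by a power of $1/r$. The other is whether, for compactly supported kernels, the failure of existence in Theorem \ref{thm:exist} can occur with the quadratic fidelity.

\appendix
\section{Proof of Lemma \ref{lem:lam}}\label{app:lam}

We fill each simplex with rescaled copies of one piecewise affine bump. This is a classical device; see, e.g., \cite{Ce}. Here the copies must in addition be kept apart. Otherwise steep faces of opposite orientation would touch, and $\eta$ would charge for them at all scales down to their thickness. We write $\Phi:=\phi+Na$, fix a simplex $S$, and choose orthonormal coordinates in which $\nabla g=te_1$ on $S$, with $t\ge0$.

\emph{Step 1: The slopes.}
We claim that there is a convex combination $t=(1-\lambda)t_1+\lambda t_2$ with
\begin{equation}\label{eq:slopes}
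  -t_*\le t_1\le t\le t_2,\qquad(1-\lambda)\Phi(t_1)+\lambda\Phi(t_2)\le\psi_N(t)+3\tau .
\end{equation}
For $t'\ge t_*$ we have $\Phi(t_*)\le\Phi(t')+\tau$. So some $t_0\in[0,t_*]$ satisfies $\Phi(t_0)\le\inf\Phi+2\tau$. By \eqref{eq:cara}, there is a combination with $t_1\le t\le t_2$ and value at most $\psi_N(t)+\tau$. If $t_1<-t_0$, we replace $t_1$ by $-t_0$. To keep the mean $t$, the weight of $t_2$ does not increase. All the weight that is moved thus goes to $-t_0$, and the value grows by at most $2\tau$. This proves the claim. From \eqref{eq:slopes} we get
\begin{equation}\label{eq:mass}
  |t_1|\le t+t_*,\qquad\lambda t_2\le t+t_* .
\end{equation}

\emph{Step 2: The bump.}
Let $Q:=(0,\delta)\times(0,1)^{n-1}$. If $t_1=t$ or $t_2=t$, then $\Phi(t)\le\psi_N(t)+3\tau$, and we take $\zeta:=0$ and $Z:=\emptyset$ below. Otherwise we put $c:=\sqrt{t_2^2-t^2}\ge t_2-t$ and
\[
  \zeta(x):=\min\bigl\{(t-t_1)(\delta-x_1),\ (t_2-t)x_1,\ cx_j,\ c(1-x_j)\bigm|2\le j\le n\bigr\},\quad(x\in Q).
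\]
Then $\zeta=0$ on $\partial Q$. The first two functions agree at $x_1=d:=\lambda\delta$. Hence $0\le\zeta\le(t_2-t)d\le R\delta$.

The box $Q$ splits into $2n$ convex pieces, one for each face, according to which function attains the minimum. Write $f_Q:=te_1+\nabla\zeta$. On the first piece, which we call \emph{shallow}, we have $|f_Q|=|t_1|$ and $x_1\ge d$. On the other pieces, which we call \emph{steep}, we have $|f_Q|=t_2$. By the bound on $\zeta$, each steep piece lies within distance $d$ of its face. So the shallow piece occupies a fraction at most $1-\lambda$ of $Q$, and the steep pieces together a fraction at most $(1+2n\delta)\lambda$. By \eqref{eq:slopes} and \eqref{eq:mass},
\begin{equation}\label{eq:cell}
  \int_Q\Phi(|f_Q|)\dd x\le(1+2n\delta)(\psi_N(t)+3\tau)|Q|,\qquad\int_Q|f_Q|\dd x\le C(t+t_*)|Q| .
\end{equation}

Let $0<\varrho\le1/4$. We let $Z\subset Q$ consist of the points of the shallow piece within distance $\varrho$ of its boundary, and of the points of each steep piece within distance $\varrho$ of another steep piece. Two points of $Q\setminus Z$ at distance less than $\varrho$ lie in the same piece. We claim that
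\begin{equation}\label{eq:bad}
  \int_Z(1+|f_Q|)\dd x\le CR\sqrt\varrho .
\end{equation}
Every point of $Z$ is within $\varrho$ of the boundary of its own piece, which is a convex subset of the unit cube. Hence $|Z|\le C\varrho$. This settles the term $1$ and the shallow piece. Steep pieces at opposite faces are at least $1/2$ apart, and all other pairs of faces are perpendicular. The steep part of $Z$ therefore has measure at most
\[
  C\min\{\varrho,\ d(d+\varrho)\}\le2Cd\sqrt\varrho .
\]
Here we use the first bound if $d\ge\sqrt\varrho$, and the second otherwise. Since $t_2d\le R$ by \eqref{eq:mass}, we obtain \eqref{eq:bad}.

\emph{Step 3: The packing.}
We tile $\R^n$ by the grid of translates of $Q$, and subdivide each box repeatedly into $3^n$ congruent boxes. Boxes of generation $k$ are thus translates of $3^{-k}Q$. We \emph{select} a box of generation $k\ge1$ if it is the central child of its parent, the parent is contained in $S$, and the box is not contained in a selected box of an earlier generation. The parent of a selected box is then disjoint from every other selected box of the same or an earlier generation.

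We do this in every simplex, using its own coordinates. The selected boxes of generations at most $k$ then have distance at least $3^{-k}\delta$ from each other and from $\R^n\setminus\Omega_h$.

Let $Y_k$ be the part of $\Omega_h$ that these boxes do not cover, and let $j:=\lfloor k/2\rfloor$. The points within distance $\sqrt n\,3^{-j}$ of the boundary of their simplex have total measure at most $Ch^{-1}3^{-j}$. Almost every other point lies in a box of generation $j$ contained in a simplex. Inside such a box, each central child of generation $j+1,\ldots,k$ is selected or contained in a selected box. So the uncovered fraction is at most $(1-3^{-n})^{k-j}$. For some $\gamma=\gamma(n)\in(0,1/4]$, it follows that
\begin{equation}\label{eq:left}
  |Y_k|\le Ch^{-1}3^{-2\gamma k} .
\end{equation}
In particular, the selected boxes cover $\Omega_h$ up to a null set.

On a selected box $x_0+3^{-k}Q$ we set $v(x):=g(x)+3^{-k}\zeta(3^k(x-x_0))$, and elsewhere $v:=g$. There are finitely many simplices, and $\zeta$ vanishes on $\partial Q$, so $v-g$ is Lipschitz. A selected box satisfies $3^{-k}\delta\le\sqrt n\,h$, so $|v-g|\le CRh$. This gives (a), and (b) follows from \eqref{eq:cell}.

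\emph{Step 4: The exceptional sets.}
If $\sqrt r>\delta$, then $h^{-1}r^\gamma\ge1$, and we take $Z_r:=\Omega_h$. Otherwise we choose $k$ with $3^{-k-1}<\sqrt r\le3^{-k}$. We let $Z_r$ be the union of $Y_k$ and of the rescaled copies of $Z$, for $\varrho=\sqrt r$, in the selected boxes of generations at most $k$.

Let $x,y\notin Z_r$ with $|x-y|<r$. Since $r\le3^{-k}\delta$, either both points lie outside $\Omega_h$, or they lie in the same selected box of generation at most $k$. In the second case they lie in the same piece, since $r\le3^{-k}\varrho$. In both cases $f(x)=f(y)$.

Up to a null set, $Y_k$ is a union of selected boxes. By \eqref{eq:cell}, the mean of $1+|f|$ on each of them is at most $CR$. Using \eqref{eq:left}, \eqref{eq:bad} and $|Q|=\delta\ge h$, we conclude that
\[
  \int_{Z_r}(1+|f|)\dd x\le CRh^{-1}r^\gamma+CR\delta^{-1}r^{1/4}\le CRh^{-1}r^\gamma .
\]
This proves (c). \qed

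\end{document}
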